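\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[A short proof of the Four Moment Theorem]{Random matrices: A short proof of the Four Moment Theorem up to the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Four Moment Theorem of Tao and Vu, valid for every eigenvalue of a Wigner matrix. It uses no local semicircle law, rigidity or level repulsion, and it treats the bulk and the edge alike. The only spectral input is an upper bound on the diagonal of the resolvent. This comes from the self-consistent equation without any stability analysis, and it suffices to control a smooth substitute for each eigenvalue built from two logarithmic determinants. The proof gives an explicit rate and requires only a Lipschitz test function.
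\end{abstract}

\maketitle

\section{Introduction}

The Four Moment Theorem says that the joint law of a bounded number of eigenvalues of a Wigner matrix is determined, at the scale of the bulk eigenvalue spacing, by four moments of the entries. Tao and Vu proved it for the bulk of the spectrum in \cite{TVbulk} and for the whole spectrum in \cite{TVedge}.

The aim of this paper is to prove the latter result from first principles in a few pages. Beyond linear algebra and calculus, the only fact that the proof quotes is Burkholder's martingale inequality.

\subsection{Universality up to the edge}

We begin with the hypotheses. Asymptotic notation is explained in Section \ref{notation-sec}.

\begin{definition}[Conditions {\bf C0} and {\bf M}]
Let $M_n=(\zeta_{ab})_{1\le a,b\le n}$ be a random Hermitian matrix whose entries with $a\le b$ are independent and have mean zero, with $\E|\zeta_{ab}|^2=1$ for $a\ne b$.
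\begin{itemize}
\item $M_n$ obeys \emph{Condition {\bf C0}} if the diagonal entries have a fixed variance $c>0$, and there are constants $C,C'>0$ such that $\P(|\zeta_{ab}|\ge t^C)\le e^{-t}$ for all $a,b$ and all $t\ge C'$.
\item $M_n$ obeys \emph{Condition {\bf M}} if for each $p\geq 1$ there is a constant $\mu_p$ such that $\E|\zeta_{ab}|^p\le\mu_p$ for all $a,b$.
\end{itemize}
\end{definition}

Condition {\bf C0} implies Condition {\bf M}. The entries may be real or complex, discrete or continuous, and their real and imaginary parts need not be independent.

\begin{definition}[Moment matching]
Random variables $\zeta,\zeta'$ \emph{match to order $r$} if $\E P(\Re\zeta,\Im\zeta)=\E P(\Re\zeta',\Im\zeta')$ for every polynomial $P$ of degree at most $r$. Two random matrices \emph{match to order $r$} if corresponding entries match to order $r$ off the diagonal and to order $2$ on it.
\end{definition}

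Write $\lambda_1(A)\le\dots\le\lambda_n(A)$ for the eigenvalues of a Hermitian matrix $A$, and put $A_n:=\sqrt nM_n$, $A_n':=\sqrt nM_n'$. Given $G:\R^k\to\R$ and indices $1\le i_1<\dots<i_k\le n$, set
$$\Delta:=\big|\E G(\lambda_{i_1}(A_n),\dots,\lambda_{i_k}(A_n))-\E G(\lambda_{i_1}(A'_n),\dots,\lambda_{i_k}(A'_n))\big|.$$
The following is \cite[Theorem 1.13]{TVedge}, with its two constants made explicit.

\begin{theorem}[Four Moment Theorem up to the edge]\label{main}
Fix $0<c_0<1/20$ and $k\ge1$. Let $M_n,M_n'$ obey Condition {\bf C0}, and let $G:\R^k\to\R$ be smooth. Assume one of the following:
\begin{itemize}
\item[(i)] $M_n,M_n'$ match to order $4$, and $|\nabla^jG|\le n^{c_0}$ for $0\le j\le5$;
\item[(ii)] $M_n,M_n'$ match to order $3$, and $|\nabla^jG|\le n^{-2jc_0}$ for $0\le j\le5$.
\end{itemize}
Then $\Delta\le n^{-c_0}$ for all $1\le i_1<\dots<i_k\le n$, once $n$ is large enough in terms of $c_0$, $k$ and the constants in Condition {\bf C0}.
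\end{theorem}

We shall prove a stronger statement, in which only the first derivative of $G$ plays a role.

\begin{theorem}[Lipschitz version]\label{lip}
Fix $k\ge1$ and $\eps>0$. Let $M_n,M_n'$ obey Condition {\bf M} and match to order $r\in\{3,4\}$, and let $G:\R^k\to\R$ have Lipschitz constant at most $L$. Then, for all $1\le i_1<\dots<i_k\le n$,
$$\Delta\ll\begin{cases}Ln^{-1/10+\eps}&\text{if }r=4,\\ Ln^{\eps}&\text{if }r=3.\end{cases}$$
\end{theorem}

Theorem \ref{main} follows by taking $L=O(n^{c_0})$ and $\eps<\frac1{10}-2c_0$ in case (i), and $L=O(n^{-2c_0})$ and $\eps<c_0$ in case (ii).

\subsection{Earlier proofs, and the present one}

The proofs discussed here, ours included, use the Lindeberg method, which Chatterjee \cite{Chat} brought to random matrices: one exchanges the entries one at a time and Taylor expands. The obstacle is that the higher derivatives of $\lambda_i$ blow up when another eigenvalue comes close.

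In \cite{TVbulk,TVedge} such encounters are excluded by a lower tail estimate for gaps, proved by an induction over minors. That estimate rests on a local semicircle law and on eigenvector delocalization, and the latter needs a separate argument at the edge. Erd\H{o}s, Yau and Yin \cite{EYYbulk} observed that no gap estimate is needed if one compares resolvents instead of eigenvalues. Knowles and Yin \cite{KY} carried this approach over to eigenvalues of fixed index.

The closest work to ours is that of Landon, Lopatto and Marcinek \cite[Lemma 3.2]{LLM}. Building on \cite{KY}, they replace a bulk eigenvalue by a \emph{regularized eigenvalue}, the integral of a cutoff function applied to a smoothed counting function. Benigni and Lopatto \cite{BL} extended the construction to all indices. Together with a Lindeberg exchange, this is the simplest route to the Four Moment Theorem that we know of in the literature. It takes the local semicircle law and the rigidity of eigenvalues \cite{EYYrig} as inputs, and estimates derivatives through the Helffer--Sj\"ostrand formula.

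We keep the idea of a regularized eigenvalue and remove all three of these ingredients. In their place stands a single number. If $u_1,\dots,u_n$ is an orthonormal eigenbasis of $A$, and $u_j(a)$ is the $a^{\mathrm{th}}$ coordinate of $u_j$, define
\begin{equation}\label{gamma}
\Gamma(A):=n\,\max_{1\le a\le n}\ \sup_{x\in\R}\ \sum_{j=1}^n\frac{|u_j(a)|^2}{1+|\lambda_j(A)-x|}.
\end{equation}
The sum is a diagonal entry of $(1+|A-x|)^{-1}$, so it does not depend on the choice of basis. Theorem \ref{lip} follows from two propositions about $\Gamma$. The first is probabilistic.

\begin{proposition}[Delocalization]\label{deloc}
Let $M_n$ obey Condition {\bf M}, and fix $\eps>0$ and $p\ge1$. Then $\Gamma(A_n)\le n^\eps$ with overwhelming probability, and $\E\,\Gamma(A_n)^p\ll n^\eps$. The same holds, uniformly, if one entry of $M_n$ and its mirror image are multiplied by a deterministic number $t\in[0,1]$.
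\end{proposition}

The second is deterministic, and holds for every Hermitian matrix. Write $|V|_1:=\sum_{a,b}|V_{ab}|$ and $\partial_V^mf(A):=\frac{d^m}{dt^m}f(A+tV)|_{t=0}$.

\begin{proposition}[Smoothing of eigenvalues]\label{smooth}
Let $1\le i\le n$ and $0<\eta\le1$. There is a smooth real function $\tilde\lambda_i$ on the space of $n\times n$ Hermitian matrices such that, for all Hermitian $A,V$ and all $m\ge1$,
\begin{align}
|\tilde\lambda_i(A)-\lambda_i(A)|&\le8\eta\,\Gamma(A),\label{close}\\
|\partial_V^m\tilde\lambda_i(A)|&\ll_m\eta\,\Gamma(A)\left(\frac{\Gamma(A)|V|_1}{n\eta}\right)^m.\label{deriv}
\end{align}
\end{proposition}

Three observations keep the proofs short.
\begin{itemize}
\item The equation $s(z+s)=-1$ for the Stieltjes transform is unstable at the edge, where its two roots collide. But Proposition \ref{deloc} is only an upper bound, and for bounded $z$ \emph{both} roots are bounded. We never have to decide between them.
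\item We do not need to know where $\lambda_i$ is. We integrate over the whole real line, and the derivatives of the integrand vanish automatically away from $\lambda_i$. This replaces rigidity.
\item Our smoothed counting function is a combination of two logarithmic determinants, so each of its derivatives is given by two explicit traces. This replaces the Helffer--Sj\"ostrand formula.
\end{itemize}

Several other devices are borrowed. The Schur complement argument with a dyadic descent towards the real axis goes back to Erd\H{o}s, Schlein and Yau \cite{ESY}, and the form \eqref{halve} of the descent step is taken from \cite{BKY}. Counting functions smoothed by one Poisson kernel appear in \cite{EYYrig,TVconc}, and regularized logarithmic determinants are compared by moment matching in \cite{BM}.

\subsection{Applications}

The edge universality theorem \cite[Theorem 1.16]{TVedge}, a variant of a result of Soshnikov \cite{Sos}, follows with a rate.

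\begin{theorem}[Extreme eigenvalues]\label{edge}
Fix $k\geq1$ and $\eps>0$. Let $M_n$ obey Condition {\bf M} and match GUE (or GOE) to order $3$. Then the law of
$$\big(n^{-1/3}(\lambda_{n-j+1}(A_n)-2n)\big)_{1\le j\le k}$$
is within $O(n^{-1/3+\eps})$ of its GUE (or GOE) counterpart in the $1$-Wasserstein distance. In particular, the two have the same weak limit. The analogous claim holds for the $k$ smallest eigenvalues.
\end{theorem}

\begin{proof}
A $1$-Lipschitz function of this vector is an $n^{-1/3}$-Lipschitz function of the eigenvalues of $A_n$. Apply Theorem \ref{lip} with $r=3$.
\end{proof}

For the weak limit alone, two matching moments are now known to suffice \cite{EYYrig}.

Although we do not use it, the gap estimate \cite[Theorem 1.14]{TVedge} is also a quick consequence of Proposition \ref{deloc}. It is the case $\delta=n^{-c_0}$ of the next theorem.

\begin{theorem}[Lower tail of the gaps]\label{gap}
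Let $M_n$ obey Condition {\bf M} and fix $\eps>0$. Then for all $1\le i<n$ and $\delta>0$,
$$\P\big(\lambda_{i+1}(A_n)-\lambda_i(A_n)\le\delta\big)\ll n^\eps(\delta+n^{-1/2}).$$
\end{theorem}

\begin{remark}
We do not reprove the local semicircle law of \cite{TVedge}, and our delocalization bound loses a factor $n^\eps$ where that paper loses a power of $\log n$. Neither refinement is needed for the theorems above.
\end{remark}

Propositions \ref{deloc} and \ref{smooth} are proved in Sections \ref{deloc-sec} and \ref{smooth-sec}, and Theorem \ref{lip} in Section \ref{fmt-sec}. Section \ref{gap-sec}, on which nothing else depends, contains the proof of Theorem \ref{gap}.

\subsection{Notation}\label{notation-sec}

We always take $n$ large. We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on the $\mu_p$ and on fixed parameters such as $k,\eps,p,m$. In particular $C$ does not depend on $n$, $\eta$, $G$, or any index. An event holds \emph{with overwhelming probability} if its complement has probability $O_D(n^{-D})$ for every fixed $D$. We write $e_1,\dots,e_n$ for the standard basis of $\C^n$, $\|B\|$ and $\|B\|_F$ for the operator and Frobenius norms of a matrix, and $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$ for a random variable.

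\section{General tools}

We need two standard lemmas, and include their proofs. For the first, compare \cite[Lemma B.26]{BS}.

\begin{lemma}[Quadratic forms]\label{quad}
Let $p\ge2$. Let $X=(\xi_b)$ be a vector of independent mean zero entries with $\E|\xi_b|^{2p}\le\mu$, and let $B$ be a deterministic matrix. Then
$$\Big\|X^*BX-\sum_bB_{bb}\E|\xi_b|^2\Big\|_p\ll_{p,\mu}\|B\|_F.$$
\end{lemma}

\begin{proof}
For martingale differences $d_b$, Burkholder's inequality \cite{Burk} states that $\|\sum d_b\|_p\ll_p\|(\sum|d_b|^2)^{1/2}\|_p$. By Minkowski's inequality, the right side is at most $(\sum\|d_b\|_p^2)^{1/2}$. Taking $d_b=B_{bb}(|\xi_b|^2-\E|\xi_b|^2)$ handles the diagonal terms. The same bound shows that $S_c:=\sum_{b<c}B_{bc}\overline{\xi_b}$ has $\|S_c\|_p^2\ll\sum_b|B_{bc}|^2$. Applying it once more with $d_c=S_c\xi_c$, for which $\|d_c\|_p=\|S_c\|_p\|\xi_c\|_p$, handles the terms with $b<c$. The terms with $b>c$ are symmetric.
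\end{proof}

\begin{lemma}[Resolvent identities]\label{res}
Let $W$ be Hermitian, let $z=x+\sqrt{-1}y$ with $y>0$, and put $R=R(z):=(W-z)^{-1}$. Let $W^{(a)}$ be $W$ without its $a^{\mathrm{th}}$ row and column, $R^{(a)}:=(W^{(a)}-z)^{-1}$, and $Y_a$ the $a^{\mathrm{th}}$ column of $W$ without its $a^{\mathrm{th}}$ entry. Then
\begin{gather}
-1/R_{aa}=z-W_{aa}+Y_a^*R^{(a)}Y_a,\label{schur}\\
|\tr R-\tr R^{(a)}|\le1/y,\label{minor}\\
|R_{aa}(x+\sqrt{-1}y)|\le2\,|R_{aa}(x+2\sqrt{-1}y)|.\label{halve}
\end{gather}
\end{lemma}

\begin{proof}
The function $R_{aa}(z)=\sum_j|u_j(a)|^2/(\lambda_j(W)-z)$ has positive imaginary part, so it does not vanish. Identity \eqref{schur} is the Schur complement formula. Next,
$$|R_{aa}'(z)|\le\sum_j\frac{|u_j(a)|^2}{|\lambda_j(W)-z|^2}=\frac{\Im R_{aa}(z)}y,$$
so $|R'_{aa}/R_{aa}|\le1/y$. Integrating along a vertical segment gives \eqref{halve}. Cramer's rule gives $R_{aa}=\det(W^{(a)}-z)/\det(W-z)$, so $R'_{aa}/R_{aa}=\tr R-\tr R^{(a)}$, and \eqref{minor} follows.
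\end{proof}

We also record three consequences of \eqref{gamma}. Averaging over $a$ instead of maximizing, and taking $x=\lambda_j(A)$, gives respectively
\begin{equation}\label{basic}
\sup_{x\in\R}\sum_j\frac1{1+|\lambda_j(A)-x|}\le\Gamma(A),\qquad |u_j(a)|^2\le\frac{\Gamma(A)}n.
\end{equation}
The first of these, together with $\sum_j|u_j(a)|^2=1$, shows that
\begin{equation}\label{trivial}
1\le\Gamma(A)\le n.
\end{equation}

\section{Delocalization of eigenvectors}\label{deloc-sec}

We now prove Proposition \ref{deloc}. By \eqref{trivial}, the moment bound follows from the bound with overwhelming probability (applied with $\eps/p$). Since $\eps$ is arbitrary, it is enough to show that $\Gamma(A_n)\ll n^\eps\log n$ with overwhelming probability, for fixed $0<\eps<1/2$.

We let $M_n=(\zeta_{ab})$ denote the matrix after the multiplication by $t$, if there is one. Thus in each column at most one off-diagonal entry has a variance different from $1$, and that variance lies in $[0,1]$.

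Apply the notation of Lemma \ref{res} to $W:=M_n/\sqrt n=A_n/n$, and put $s=s(z):=\frac1n\tr R(z)$. We work on the grid of points $z=x+\sqrt{-1}y$ with
$$x\in\{l/n: l\in\mathbb Z,\ |l|\le n^2\},\qquad y\in\{1,\tfrac12,\tfrac14,\dots\},\quad y\ge n^{\eps-1}.$$

\subsection{The self-consistent equation}

Let $X_a:=\sqrt nY_a$, which is independent of $R^{(a)}$. By Lemma \ref{quad}, Markov's inequality and the union bound, with overwhelming probability we have $\max_{a,b}|\zeta_{ab}|\le n^{1/4}$ and
$$\Big|X_a^*R^{(a)}X_a-\sum_{b\ne a}R^{(a)}_{bb}\,\E|\zeta_{ba}|^2\Big|\le n^{\eps/4}\|R^{(a)}\|_F$$
for all $a$ and all grid points $z$. We assume this event from now on; the rest of the argument is deterministic.

The sum over $b$ differs from $\tr R^{(a)}$ by at most $\|R^{(a)}\|\le1/y$. By \eqref{minor}, it therefore differs from $ns$ by at most $2/y$. Also, by the spectral theorem and \eqref{minor},
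$$\|R^{(a)}\|_F^2=\frac{\Im\tr R^{(a)}}y\le\frac{n(1+|s|)}y.$$
We insert these estimates into \eqref{schur}, and use $|W_{aa}|\le n^{-1/4}$ and $ny\ge n^\eps$. This gives
\begin{equation}\label{sce}
\Big|\frac1{R_{aa}}+z+s\Big|\le4n^{-\eps/4}\sqrt{1+|s|}
\end{equation}
for all $a$ and all grid points $z$.

\subsection{Bounding the resolvent}

Fix a grid value of $x$. Set $K:=8$ if $|x|\le4$, and $K:=1$ if $|x|>4$. We claim that
\begin{equation}\label{bounded}
\max_a|R_{aa}(x+\sqrt{-1}y)|\le K
\end{equation}
for all grid values of $y$. This is clear for $y=1$, as $\|R\|\le1/y$.

Suppose that \eqref{bounded} holds at height $2y$, and let $z=x+\sqrt{-1}y$. By \eqref{halve} we have $|R_{aa}|\le2K$ for all $a$, and hence $|s|\le2K$. Multiplying \eqref{sce} by $R_{aa}$, and then averaging over $a$, we obtain
$$(z+s)R_{aa}=-1+O(n^{-\eps/4}),\qquad(z+s)s=-1+O(n^{-\eps/4}),$$
with absolute implied constants. There are two cases.
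\begin{itemize}
\item If $|z+s|\ge2$, the first equation gives $|R_{aa}|\le\frac12+O(n^{-\eps/4})\le K$.
\item If $|z+s|<2$, then $|x|<2+2K$, which rules out $K=1$. So $|x|\le4$, $K=8$, and $|s|\le|z|+2\le7$. Dividing the first equation by the second gives $|R_{aa}|\le(1+O(n^{-\eps/4}))|s|\le8$.
\end{itemize}
This closes the induction and proves \eqref{bounded}.

\subsection{Conclusion}

Let $y_*$ be the smallest grid value of $y$, so that $n^{\eps-1}\le y_*<2n^{\eps-1}$. Let $l$ be an integer with $|l|\le n^2$. If $\lambda_j(A_n)\in[l,l+1)$, then $|\lambda_j(W)-l/n|\le y_*$. Hence \eqref{bounded} gives
$$\sum_{j:\,\lambda_j(A_n)\in[l,l+1)}|u_j(a)|^2\le2y_*\Im R_{aa}\Big(\frac ln+\sqrt{-1}y_*\Big)\le32n^{\eps-1}.$$
For $|l|>n^2$ the sum on the left is empty, because $\|A_n\|\le n^{7/4}$.

Now take any $x\in\R$ and any $a$ in \eqref{gamma}. Summing over unit intervals, we see that the eigenvalues within distance $n$ of $x$ contribute $O(n^{\eps-1}\log n)$ to the sum. The others contribute at most $1/n$. Thus $\Gamma(A_n)\ll n^\eps\log n$, and Proposition \ref{deloc} is proved.

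\section{Smoothing the eigenvalues}\label{smooth-sec}

In this section we prove Proposition \ref{smooth}. We abbreviate $\lambda_j=\lambda_j(A)$ and $\Gamma=\Gamma(A)$.

Our smooth step function is
$$\phi(t):=\frac12+\frac1\pi\Big(2\arctan t-\arctan\frac t2\Big),\qquad\phi'(t)=\frac6{\pi(1+t^2)(4+t^2)}.$$
The two arctangents are combined so that their slowly decaying tails cancel. The function $\phi$ increases from $0$ to $1$, and since $\phi'(t)\le2t^{-3}$ for $t>0$,
\begin{equation}\label{tail}
\phi(-t)=1-\phi(t)\le t^{-2}\qquad(t>0).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Define
$$N(A,x):=\sum_{j=1}^n\phi\Big(\frac{x-\lambda_j}\eta\Big),\qquad
\tilde\lambda_i(A):=\int_\R\Big(1_{x\ge0}-\chi\big(N(A,x)-i+1\big)\Big)\,dx.$$
This imitates the identity $\lambda_i=\int_\R(1_{x\ge0}-1_{x\ge\lambda_i})\,dx$.

\subsection{Accuracy}

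Put $\ell:=8\eta\Gamma$, so that $\eta\le\ell\le8n$ by \eqref{trivial}. For $d\ge\ell$ we have
$$\frac{\eta^2}{d^2}=\Big(\frac{\eta^2}{d^2}+\frac{\eta^2}d\Big)\frac1{1+d}\le\frac{2\eta}\ell\cdot\frac1{1+d}=\frac1{4\Gamma(1+d)}.$$
So, by \eqref{basic}, for every $x\in\R$,
$$\sum_{j:\,|\lambda_j-x|\ge\ell}\frac{\eta^2}{(\lambda_j-x)^2}\le\frac14.$$
If $x\ge\lambda_i+\ell$, we apply \eqref{tail} to the terms of $N(A,x)$ with $j\le i$, and bound the others below by $0$. If $x\le\lambda_i-\ell$, we apply \eqref{tail} to the terms with $j\ge i$, and bound the others above by $1$. The result is
\begin{equation}\label{local}
\begin{aligned}
N(A,x)-i+1&\ge\tfrac34&&\text{for }x\ge\lambda_i+\ell,\\
N(A,x)-i+1&\le\tfrac14&&\text{for }x\le\lambda_i-\ell.
\end{aligned}
\end{equation}
Therefore $\chi(N(A,x)-i+1)=1_{x\ge\lambda_i}$ whenever $|x-\lambda_i|\ge\ell$. It follows that the integrand defining $\tilde\lambda_i(A)$ vanishes for $|x|>\|A\|+8n$, and that $|\tilde\lambda_i(A)-\lambda_i|\le\ell$. This is \eqref{close}.

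\subsection{Derivatives}

For $\Im z>0$, put $D(A,z):=\sum_j\log(\lambda_j-z)$, with the principal branch. This is a continuous logarithm of the non-vanishing polynomial $\det(A-z)$, so it is smooth in $(A,z)$. With $R:=(A-z)^{-1}$ we have $\partial_VD=\tr(RV)$ and $\partial_VR=-RVR$, and so
\begin{equation}\label{logdet}
\partial_V^mD(A,z)=(-1)^{m-1}(m-1)!\,\tr\big((RV)^m\big).
\end{equation}
Since $\arctan\frac{x-\lambda}y=-\frac\pi2-\arg(\lambda-x-\sqrt{-1}y)$ for $y>0$, we have
\begin{equation}\label{count}
N(A,x)=\frac1\pi\Im\Big(D(A,x+2\sqrt{-1}\eta)-2D(A,x+\sqrt{-1}\eta)\Big).
\end{equation}
In particular $N$ is smooth. The support of the integrand is bounded locally uniformly in $A$, so $\tilde\lambda_i$ is smooth as well, and we may differentiate under the integral sign.

If $\Re z=x$ and $\Im z\ge\eta$, then $|\lambda_j-z|\ge\frac\eta2(1+|\lambda_j-x|)$. By the Cauchy--Schwarz inequality and \eqref{gamma},
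$$|R_{ab}|\le\sum_j\frac{|u_j(a)||u_j(b)|}{|\lambda_j-z|}\le\frac{2\Gamma}{n\eta}$$
for all $a,b$. Expanding the trace in \eqref{logdet} gives $|\tr((RV)^m)|\le(2\theta)^m$, where $\theta:=\Gamma|V|_1/(n\eta)$. By \eqref{count}, $\partial_V^mN(A,x)\ll_m\theta^m$ for all $m\ge1$ and all $x$.

By the chain rule, $\partial_V^m\chi(N-i+1)$ is a sum of $O_m(1)$ terms of the form
$$\chi^{(j)}(N-i+1)\,\partial_V^{m_1}N\cdots\partial_V^{m_j}N,$$
where $j,m_1,\dots,m_j\geq1$ and $m_1+\dots+m_j=m$. Each term is $O_m(\theta^m)$, and by \eqref{local} it vanishes unless $|x-\lambda_i|<\ell$. Integrating in $x$ gives $\partial_V^m\tilde\lambda_i(A)\ll_m\ell\theta^m$, which is \eqref{deriv}. Proposition \ref{smooth} is proved.

\section{The four moment theorem}\label{fmt-sec}

We can now prove Theorem \ref{lip}. We may assume that $L=1$ and that $M_n,M_n'$ are independent. Let $0<\eta\le1$ be a parameter.

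Let $G_\eta$ be the convolution of $G$ with a fixed smooth, compactly supported probability density, rescaled to width $\eta$. Then $G_\eta-G\ll\eta$, and $|\nabla^jG_\eta|\ll_j\eta^{1-j}$ for $j\ge1$. Set
$$F(A):=G_\eta\big(\tilde\lambda_{i_1}(A),\dots,\tilde\lambda_{i_k}(A)\big).$$
By \eqref{close}, $F(A)$ differs from $G(\lambda_{i_1}(A),\dots,\lambda_{i_k}(A))$ by $O(\eta\Gamma(A))$. So Proposition \ref{deloc} gives
\begin{equation}\label{reduce}
\Delta\le|\E F(A_n)-\E F(A_n')|+O(n^\eps\eta).
\end{equation}
By \eqref{deriv}, the chain rule and $\Gamma(A)\ge1$, we have for $1\le m\le5$
\begin{equation}\label{F}
\partial_V^mF(A)\ll\sum_{j=1}^m\eta^{1-j}\big(\eta\Gamma(A)\big)^j\left(\frac{\Gamma(A)|V|_1}{n\eta}\right)^m\ll\eta\left(\frac{\Gamma(A)^2|V|_1}{n\eta}\right)^m.
\end{equation}

We pass from $M_n$ to $M'_n$ by exchanging the entries in positions $a\le b$, together with their mirror images, one at a time. Every intermediate matrix obeys Condition {\bf M} with the same constants.

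Consider the step at position $(a,b)$. It replaces $B+V(\zeta)$ by $B+V(\zeta')$, where $\zeta,\zeta'$ are the $(a,b)$ entries of $M_n,M'_n$, the matrix $B$ is independent of them, and
$$V(\zeta):=\begin{cases}\sqrt n\,(\zeta e_ae_b^*+\overline\zeta e_be_a^*)&\text{if }a<b,\\ \sqrt n\,\zeta e_ae_a^*&\text{if }a=b.\end{cases}$$
The variables $\zeta,\zeta'$ match to order $q$, where $q:=r$ if $a<b$ and $q:=2$ if $a=b$. With $V=V(\zeta)$, Taylor's formula reads
$$F(B+V)=\sum_{m=0}^q\frac{\partial_V^mF(B)}{m!}+\int_0^1\frac{(1-t)^q}{q!}\,\partial_V^{q+1}F(B+tV)\,dt.$$

The first sum is a polynomial of degree at most $q$ in $\Re\zeta,\Im\zeta$, whose coefficients depend only on $B$. These coefficients are integrable, by \eqref{close}, \eqref{F} and \eqref{trivial}. So the expectation of this sum does not change when $\zeta$ is replaced by $\zeta'$.

For the remainder, note that $|V|_1\le2\sqrt n|\zeta|$, and that Proposition \ref{deloc} applies to $B+tV$ for each $t\in[0,1]$. By \eqref{F} and the Cauchy--Schwarz inequality,
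\begin{align*}
\E|\partial_V^{q+1}F(B+tV)|&\ll\eta^{-q}n^{-(q+1)/2}\,\E\big(|\zeta|^{q+1}\Gamma(B+tV)^{2q+2}\big)\\
&\ll\eta^{-q}n^{-(q+1)/2+\eps},
\end{align*}
uniformly in $t$. The same bound holds for $\zeta'$.

There are fewer than $n^2$ off-diagonal steps, and $n$ diagonal ones. Summing over them and using \eqref{reduce}, we arrive at
$$\Delta\ll n^\eps\big(\eta+n^{(3-r)/2}\eta^{-r}+n^{-1/2}\eta^{-2}\big).$$
Take $\eta=n^{-1/10}$ if $r=4$, and $\eta=1$ if $r=3$. This proves Theorem \ref{lip}, and with it Theorem \ref{main}.

\section{Lower bound on the eigenvalue gap}\label{gap-sec}

Finally we deduce Theorem \ref{gap} from Proposition \ref{deloc}. The reduction to a small ball probability is due to Nguyen, Tao and Vu \cite{NTV}.

Let $u$ be a unit eigenvector for $\lambda_i(A_n)$. For each $a$, let $v_a$ be a unit eigenvector for the $i^{\mathrm{th}}$ eigenvalue of the minor $A_n^{(a)}$, chosen as a measurable function of that minor. Let $X_a$ be the $a^{\mathrm{th}}$ column of $M_n$ without its $a^{\mathrm{th}}$ entry. Delete the $a^{\mathrm{th}}$ row from the equation $A_nu=\lambda_i(A_n)u$ and take the inner product with $v_a$. By Cauchy interlacing,
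$$\sqrt n\,|u(a)|\,|v_a^*X_a|\le|\lambda_i(A_n^{(a)})-\lambda_i(A_n)|\le\lambda_{i+1}(A_n)-\lambda_i(A_n).$$
By Proposition \ref{deloc} and \eqref{basic}, with overwhelming probability $|u(a)|^2\le n^{\eps-1}$ for all $a$. In that case at least $n^{1-\eps}/2$ indices $a$ have $|u(a)|^2\ge1/(2n)$. If the gap is at most $\delta$, each of them has $|v_a^*X_a|\le2\delta$. So Markov's inequality gives
$$\P\big(\lambda_{i+1}(A_n)-\lambda_i(A_n)\le\delta\big)\le2n^\eps\max_a\P(|v_a^*X_a|\le2\delta)+O(n^{-1}).$$

Proposition \ref{deloc}, applied to the minor, shows that with overwhelming probability every coordinate of $v_a$ is $O(n^{\eps-1/2})$. Condition on such a minor. Then the real or the imaginary part of $v_a^*X_a$ is a sum of independent mean zero variables $Z_b$ with total variance $\sigma^2\ge1/2$ and $\sum_b\E|Z_b|^3\ll n^{\eps-1/2}$. The Berry--Esseen theorem \cite[Chapter XVI]{Feller} states that the distribution function of $\sigma^{-1}\sum_bZ_b$ is uniformly within $O(\sigma^{-3}\sum_b\E|Z_b|^3)$ of the standard normal one. Hence $\P(|v_a^*X_a|\le2\delta)\ll\delta+n^{\eps-1/2}$. Replacing $\eps$ by $\eps/2$ gives Theorem \ref{gap}.

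\end{document}
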